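\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\IL{\mathsf{IL}}
\newcommand\ILM{\mathsf{ILM}}
\newcommand\ILP{\mathsf{ILP}}
\newcommand\ILW{\mathsf{ILW}}
\newcommand\ILQ{\mathsf{ILQ}}
\newcommand\GL{\mathsf{GL}}
\newcommand\PA{\mathsf{PA}}
\newcommand\PRA{\mathsf{PRA}}
\newcommand\EA{\mathsf{EA}}
\newcommand\Dia{\Diamond}
\newcommand\Now{\mathrm{Now}}
\newcommand\Next{\mathrm{Next}}
\newcommand\Conf{\mathrm{Conf}}
\newcommand\Ins{\mathrm{Ins}}
\newcommand\Prog{\mathrm{Prog}}
\newcommand\Start{\mathrm{Start}}
\newcommand\Step{\mathrm{Step}}
\newcommand\Run{\mathrm{Run}}
\newcommand\Var{\mathrm{Var}}
\newcommand\acc{\mathrm{acc}}
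\newcommand\rej{\mathrm{rej}}
\newcommand\wf{\mathrm{wf}}
\newcommand\actg{\mathsf{g}}
\newcommand\acte{\mathsf{e}}
\newcommand\acth{\mathsf{h}}

\title{Repairing Interpolation for Interpretability Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The interpretability logic $\ILM$ of Peano arithmetic lacks Craig interpolation, and an earlier attempt to restore it by adding an operator was unsuccessful.
We prove that every conservative extension of $\ILM$ with Craig interpolation is undecidable, whatever connectives are added.
The same holds for $\ILM_0$, $\ILP_0$, the interpretability logic of all reasonable theories, and that of primitive recursive arithmetic.
In contrast, $\ILW$, which also lacks interpolation, has a decidable conservative extension with uniform interpolation.
\end{abstract}

\section{Introduction}

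Interpretability logic adds a binary modality $\rhd$ to the provability logic $\GL$.
Over a base theory $T$, the formula $\phi\rhd\psi$ is read as \emph{$T+\phi$ interprets $T+\psi$}.
Berarducci~\cite{Ber} and Shavrukov~\cite{Sha} proved that the interpretability logic of Peano arithmetic ($\PA$) is the decidable logic $\ILM$.
Visser~\cite{Vis90} proved that sufficiently strong, sound, finitely axiomatized theories give the logic $\ILP$.
Both extend a basic system $\IL$.

These logics differ with respect to interpolation.
Areces, Hoogland and de Jongh~\cite{AHJ} showed that $\IL$ and $\ILP$ have Craig interpolation and that $\ILW$ does not.
Horvat, Sierra Miranda and Studer~\cite{HSS} obtained uniform interpolation for $\IL$.
For $\ILM$ interpolation fails, as Ignatiev discovered, and the failure extends to all logics between $\ILM_0$ and $\ILM$ (see~\cite{Vis98}).
For example,
\[
  \Box(p\leftrightarrow\Box q)\to\bigl(r\rhd r'\to(r\wedge p)\rhd(r'\wedge p)\bigr)
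\]
has no interpolant.
The natural candidate would say that $p$ is equivalent to a $\Sigma_1$-sentence, and the language cannot say this.

This raises the problem of \emph{repairing} interpolation: can one enlarge the language so that the interpretability logic of $\PA$ gains interpolation and remains decidable?
Goris~\cite{Gor03,Gor06} added an operator for being $\Sigma_1$, proved modal and arithmetical completeness, and found that interpolation still fails.
His counterexample points to a further missing operator, Ignatiev's $\Sigma_1$-interpolability~\cite{Ign}.
To our knowledge it has remained open whether some other choice of operators succeeds.
We show that none does.

The closest results outside interpretability logic are due to ten Cate~\cite{tC} and to ten Cate and Comer~\cite{tCC}.
They rule out decidable extensions with interpolation for, among others, modal logic with the difference operator and two-variable first-order logic.
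We use their device of trapping an interpolant between an existential and a universal description of the same property.
In their setting, however, the extension is given by a satisfaction relation on the original structures.
An arithmetical operator need not have any Kripke semantics, so we argue syntactically and assume nothing about the new connectives.

We prove three results.
\begin{enumerate}
\item There is one explicit theorem $A\to B$ of $\ILM$ that has no interpolant in any decidable conservative extension of $\ILM$.
The same implication works for every logic between a weak system $\ILQ$ and $\ILM$ (Theorem~\ref{th:main}).
This interval contains $\ILM_0$, $\ILP_0$ and the logic $\IL(\mathsf{All})$ of all reasonable arithmetical theories~\cite{JoV}, which a recent preprint~\cite{Ned} shows to be decidable.
\item The same holds for the interpretability logic of any $\Sigma_1$-sound theory that verifiably proves $\Sigma_1$-reflection for its finite subtheories (Theorem~\ref{th:arith}).
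This covers primitive recursive arithmetic ($\PRA$), and the proof needs no axiomatization of its interpretability logic.
\item The logic $\ILW$ has a decidable conservative extension with uniform interpolation (Theorem~\ref{th:ilw}).
\end{enumerate}

The idea behind the first two results is that a propositional variable $p$ can store a number.
It stores $k$ if it is mutually interpretable with the $k$-th member of a hierarchy of consistency statements.
In $\ILP$ such a fact persists to all later worlds, but in $\ILM$ the stored number can grow.
The formula $A$ says, of a given value of the store, that some later world stores the next value.
The formula $B$ says this of an arbitrary value of the store.
An interpolant must therefore order an increment without mentioning the value.
Placed under a single $\Box$, it can drive a counter machine for any number of steps.

\paragraph{Structure of the paper.}
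Section~\ref{sec:prelim} fixes the logics, the notion of extension and the machine model.
Section~\ref{sec:sim} defines $A\to B$ and simulates the machine with an arbitrary interpolant.
Section~\ref{sec:undec} derives the undecidability theorems, and Section~\ref{sec:ilw} treats $\ILW$.

\section{Preliminaries}\label{sec:prelim}

We collect the definitions and the known results on which the proofs depend.

\subsection{Interpretability logic}

The \emph{$\IL$-formulas} are given by
\[
  \phi::=p\mid\bot\mid\phi\to\phi\mid\Box\phi\mid\phi\rhd\phi .
\]
The other Boolean connectives are abbreviations, $\Dia\phi:=\neg\Box\neg\phi$ and $\boxdot\phi:=\phi\wedge\Box\phi$.
The connective $\rhd$ binds more strongly than $\to$.

\begin{definition}
The logic $\IL$ has the rules of modus ponens and necessitation.
Its axioms are all instances of the axioms of $\GL$ and of
\begin{align*}
 &\mathsf{J1}\colon\ \Box(\phi\to\psi)\to\phi\rhd\psi,
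 &&\mathsf{J2}\colon\ (\phi\rhd\psi)\wedge(\psi\rhd\chi)\to\phi\rhd\chi,\\
 &\mathsf{J3}\colon\ (\phi\rhd\chi)\wedge(\psi\rhd\chi)\to(\phi\vee\psi)\rhd\chi,
 &&\mathsf{J4}\colon\ \phi\rhd\psi\to(\Dia\phi\to\Dia\psi),\\
 &\mathsf{J5}\colon\ \Dia\phi\rhd\phi .
\end{align*}
We write $\mathsf{ILX}$ for $\IL$ with an additional schema $\mathsf X$ from the following list:
\begin{align*}
 &\mathsf{M}\colon\ \phi\rhd\psi\to(\phi\wedge\Box\chi)\rhd(\psi\wedge\Box\chi),
 &&\mathsf{P}\colon\ \phi\rhd\psi\to\Box(\phi\rhd\psi),\\
 &\mathsf{M}_0\colon\ \phi\rhd\psi\to(\Dia\phi\wedge\Box\chi)\rhd(\psi\wedge\Box\chi),
 &&\mathsf{P}_0\colon\ \phi\rhd\Dia\psi\to\Box(\phi\rhd\psi),\\
 &\mathsf{W}\colon\ \phi\rhd\psi\to\phi\rhd(\psi\wedge\Box\neg\phi),
 &&\mathsf{Q}\colon\ \phi\rhd\Dia\psi\to\Box(\Dia\phi\to\Dia\psi).
\end{align*}
\end{definition}

The name $\mathsf Q$ is ours. It is the only principle beyond $\IL$ that the simulation uses.

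\begin{lemma}\label{lm:inclusions}
$\ILQ\subseteq\ILM_0\subseteq\ILM$ and $\ILQ\subseteq\ILP_0\subseteq\ILM$.
\end{lemma}
\begin{proof}
From $\phi\rhd\Dia\psi$, the schema $\mathsf M_0$ gives $(\Dia\phi\wedge\Box\neg\psi)\rhd(\Dia\psi\wedge\Box\neg\psi)$, and $\mathsf{J4}$ then gives $\Box(\Dia\phi\to\Dia\psi)$.
From $\mathsf P_0$ we obtain $\mathsf Q$ by using $\mathsf{J4}$ under $\Box$.
The schema $\mathsf M_0$ follows from $\mathsf{J5}$, $\mathsf{J2}$ and $\mathsf M$.
Finally, $\mathsf M$ and $\mathsf{J4}$ turn $\phi\rhd\Dia\psi$ into $\Box(\phi\to\Dia\psi)$.
This implies $\Box\Box(\phi\to\Dia\psi)$, and hence $\Box(\phi\rhd\psi)$ by $\mathsf{J1}$, $\mathsf{J5}$ and $\mathsf{J2}$.
\end{proof}

We also need the standard replacement property.

\begin{lemma}\label{lm:replacement}
If $z$ occurs in $\chi(z)$ only in the scope of $\Box$ or $\rhd$, then $\IL\vdash\Box(\phi\leftrightarrow\psi)\to(\chi(\phi)\leftrightarrow\chi(\psi))$.
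\end{lemma}
\begin{proof}
By induction on $\chi$, together with the claim that $\boxdot(\phi\leftrightarrow\psi)$ suffices for arbitrary $\chi$.
The modal cases use $\Box\eta\to\Box{\boxdot}\eta$, $\mathsf{J1}$ and $\mathsf{J2}$.
\end{proof}

We write $R[x]$ for the set of $R$-successors of $x$.
A \emph{Veltman frame} consists of a set $W$, a transitive and conversely wellfounded relation $R$ on $W$, and for each $x\in W$ a preorder $S_x$ on $R[x]$ that contains the restriction of $R$ to $R[x]$.
In a model on such a frame, $\Box$ is evaluated along $R$.
The formula $\phi\rhd\psi$ holds at $x$ if every $u\in R[x]$ satisfying $\phi$ has an $S_x$-successor satisfying $\psi$.
The frame is an \emph{$\mathsf M$-frame} if $u\,S_x\,v\,R\,w$ implies $u\,R\,w$.
It is a \emph{$\mathsf W$-frame} if no $R[x]$ contains an infinite sequence $u_0\,R\,v_0\,S_x\,u_1\,R\,v_1\,S_x\,u_2\cdots$.

\begin{theorem}[de Jongh and Veltman~\cite{JV90,JV99}]\label{th:veltman}
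$\ILM$ is sound and complete for $\mathsf M$-frames, and it is decidable.
$\ILW$ is sound and complete for $\mathsf W$-frames.
\end{theorem}

\subsection{Extended languages and interpolation}

An \emph{extended language} adds at most countably many connectives of finite arity to the language of $\IL$.
This includes languages with fixed points or propositional quantifiers, since each formula of such a language can be regarded as a connective applied to its free variables.

\begin{definition}
A \emph{logic} is a set $L$ of formulas of an extended language that contains $\IL$ and is closed under modus ponens, necessitation and substitution.
We write $L\vdash\phi$ for $\phi\in L$.
The \emph{$\IL$-fragment} of $L$ is the set of $\IL$-formulas in $L$.
If this fragment is $\Lambda$, then $L$ is a \emph{conservative extension} of $\Lambda$.
\end{definition}

The new connectives are not required to have a semantics, or even to respect provable equivalence.

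\begin{definition}
An \emph{interpolant} of $\phi\to\psi$ in $L$ is a formula $\theta$ with $\Var(\theta)\subseteq\Var(\phi)\cap\Var(\psi)$ such that $L\vdash\phi\to\theta$ and $L\vdash\theta\to\psi$.
\begin{enumerate}
\item $L$ has \emph{Craig interpolation} if each implication in $L$ has an interpolant in $L$.
\item $L$ has \emph{uniform interpolation} if for each $\phi$ and $V\subseteq\Var(\phi)$ there is a formula $\iota$ with the following properties: $\Var(\iota)\subseteq V$, $L\vdash\phi\to\iota$, and $L\vdash\iota\to\psi$ whenever $L\vdash\phi\to\psi$ and $\Var(\phi)\cap\Var(\psi)\subseteq V$.
\end{enumerate}
\end{definition}

\subsection{Counter machines}

A two-counter machine has a finite set $J$ of states, including distinct states $\mathrm{start}$, $\acc$ and $\rej$.
It halts in $\acc$ and $\rej$.
Every other state carries one of the following instructions, where $i\in\{1,2\}$:
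\begin{itemize}
\item $\mathrm{inc}(i,j')$: increment counter $i$ and go to $j'$;
\item $\mathrm{dec}(i,j',j'')$: if counter $i$ is zero, go to $j'$; otherwise decrement it and go to $j''$.
\end{itemize}
Fix disjoint, effectively inseparable r.e.\ sets $X_\acc,X_\rej\subseteq\mathbb N$ (see~\cite{Rog}).
By Minsky's theorem~\cite{Min}, there is a machine that, started with counters $(2^a,0)$, reaches $\acc$ if $a\in X_\acc$ and reaches $\rej$ if $a\in X_\rej$.
We fix this machine throughout.

Our stored numbers can only grow, so we represent counters by differences.
A \emph{configuration} is a pair $(j,\bar k)$ with $j\in J$, $\bar k=(k_0,k_1,k_2)\in\mathbb N^3$ and $k_0\le k_1,k_2$.
It stands for state $j$ with counters $k_1-k_0$ and $k_2-k_0$.
For $E\subseteq\{0,1,2\}$, let $\bar k+E$ be obtained by adding $2$ to $k_i$ for $i\in E$ and adding $1$ to $k_i$ for $i\notin E$.
Put $E_i:=\{0,1,2\}\setminus\{i\}$.
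The \emph{successor} of $(j,\bar k)$ is
\[
\begin{cases}
 (j',\bar k+\{i\}) &\text{if $j$ carries $\mathrm{inc}(i,j')$,}\\
 (j',\bar k+\varnothing) &\text{if $j$ carries $\mathrm{dec}(i,j',j'')$ and $k_0=k_i$,}\\
 (j'',\bar k+E_i) &\text{if $j$ carries $\mathrm{dec}(i,j',j'')$ and $k_0<k_i$.}
\end{cases}
\]
This is exactly one step of the machine.
The \emph{run on $a$} is the sequence of successive configurations beginning with $(\mathrm{start},(0,2^a,0))$.

\section{Simulating machines with an interpolant}\label{sec:sim}

We first express that a variable stores a number. We then define $A\to B$ and show that any of its interpolants describes the steps of the machine.

\subsection{Registers}

Numbers will be coded by iterated diamonds, as is usual in modal simulations of counter machines (see~\cite[Chapter~16]{CZ}).
Fix a variable $m$.

\begin{definition}
Put $s(\phi):=m\wedge\Dia\phi$.
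The \emph{numerals} are $n_0:=m$ and $n_{k+1}:=s(n_k)$.
The \emph{register formula} is
\[
  D(p,q):=(p\rhd\Dia q)\wedge(\Dia q\rhd p)\wedge\Box\bigl(s(q)\to\Dia\Dia q\bigr)\wedge\Dia s(q).
\]
\end{definition}

We read $D(p,n_k)$ as \emph{$p$ stores $k$}.
An application of $\mathsf Q$ introduces an extra $\Dia$, and the third conjunct of $D$ absorbs it.

\begin{lemma}\label{lm:register}
$\ILQ$ proves the following formulas.
\begin{enumerate}
\item $D(p,q)\wedge D(p',r)\wedge(p\rhd p')\to\Box(s(q)\to s(r))$.
\item $D(p,q)\wedge D(p,r)\to\Box(s(q)\leftrightarrow s(r))$.
\item $D(p,n_k)\wedge D(p',n_k)\to p\rhd p'$.
\item $D(p,n_k)\wedge D(p',n_l)\to\neg(p\rhd p')$, for $k<l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, the antecedent gives $\Dia q\rhd p$, $p\rhd p'$ and $p'\rhd\Dia r$.
So $\Dia q\rhd\Dia r$ by $\mathsf{J2}$, and $\Box(\Dia\Dia q\to\Dia r)$ by $\mathsf Q$.
With the third conjunct of $D(p,q)$ we get $\Box(s(q)\to\Dia r)$.
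As $s(q)$ implies $m$, this yields $\Box(s(q)\to s(r))$.

Item 2 follows from 1 and $p\rhd p$ by symmetry. Item 3 follows from $\mathsf{J2}$.

For 4, an induction on $b$ shows that $\IL\vdash n_{b+1}\to n_b$.
Since $l\ge k+1$, we have $\IL\vdash n_l\to n_{k+1}$ and hence $\IL\vdash n_{l+1}\to\Dia n_{k+1}$.
Now assume $D(p,n_k)$, $D(p',n_l)$ and $p\rhd p'$.
By 1 we have $\Box(n_{k+1}\to n_{l+1})$, and so $\Box(n_{k+1}\to\Dia n_{k+1})$.
L\"ob's axiom gives $\Box\neg n_{k+1}$, which contradicts the last conjunct of $D(p,n_k)$.
\end{proof}

\subsection{The implication}

We use three registers $p_0,p_1,p_2$.
A variable $c$ stands for the next state, and a variable $d_i$ determines whether register $p_i$ grows by one or by two.

\begin{definition}
For $\bar q=(q_0,q_1,q_2)$, let
\begin{align*}
 \Now(\bar q)&:=\bigwedge_{i\le2}D(p_i,q_i),\\
 \Next(\bar q)&:=\Dia\Bigl(c\wedge\bigwedge_{i\le2}\bigl(\neg d_i\to D(p_i,s(q_i))\bigr)\wedge\bigwedge_{i\le2}\bigl(d_i\to D(p_i,s(s(q_i)))\bigr)\Bigr).
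\end{align*}
With fresh variables $\bar r=(r_0,r_1,r_2)$, we define
\[
  A:=\Now(\bar q)\wedge\Next(\bar q),\qquad B:=\Now(\bar r)\to\Next(\bar r).
\]
\end{definition}

The variables common to $A$ and $B$ are $m$, $c$, the $p_i$ and the $d_i$.

\begin{lemma}\label{lm:valid}
$\ILQ\vdash A\to B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:register}(2), $\Now(\bar q)\wedge\Now(\bar r)$ implies $\Box(s(q_i)\leftrightarrow s(r_i))$ for each $i\le2$.
In $\Next(\bar q)$, the variable $q_i$ occurs only within the subformula $s(q_i)$, and only under the initial $\Dia$.
Three applications of Lemma~\ref{lm:replacement} therefore give $\Next(\bar q)\leftrightarrow\Next(\bar r)$.
\end{proof}

\subsection{The simulation}

In this subsection, $L$ is a logic containing $\ILQ$, and $\theta$ is an interpolant of $A\to B$ in $L$.
Take a fresh variable $c_j$ for each $j\in J$.
For $E\subseteq\{0,1,2\}$, let $\theta_{j,E}$ result from $\theta$ by substituting $c_j$ for $c$, $\top$ for $d_i$ when $i\in E$, and $\bot$ for $d_i$ when $i\notin E$.

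\begin{definition}
For a configuration $(j,\bar k)$, let $\Conf(j,\bar k):=c_j\wedge\Now(n_{k_0},n_{k_1},n_{k_2})$.
Put $\Ins_\acc:=\top$ and $\Ins_\rej:=\bot$. For the other states, put
\[
 \Ins_j:=\begin{cases}
  \theta_{j',\{i\}} &\text{if $j$ carries $\mathrm{inc}(i,j')$,}\\
  (p_0\rhd p_i\to\theta_{j',\varnothing})\wedge(\neg(p_0\rhd p_i)\to\theta_{j'',E_i}) &\text{if $j$ carries $\mathrm{dec}(i,j',j'')$.}
 \end{cases}
\]
Finally, let
\[
 \Prog:=\bigwedge_{j\in J}(c_j\to\Ins_j),\qquad
 \Start_a:=\boxdot\Prog\wedge\Conf(\mathrm{start},(0,2^a,0)).
\]
\end{definition}

We know nothing about the shape of $\theta$, but its behaviour is determined once the registers store numbers.

\begin{lemma}\label{lm:step}
If $\gamma=(j,\bar k)$ has successor $\gamma'$, then $L\vdash\Conf(\gamma)\to(\Ins_j\leftrightarrow\Dia\Conf(\gamma'))$.
\end{lemma}
\begin{proof}
Let $j'\in J$ and $E\subseteq\{0,1,2\}$ be arbitrary.
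In $A\to\theta$ and $\theta\to B$, perform the substitution that defines $\theta_{j',E}$, and also substitute $n_{k_i}$ for both $q_i$ and $r_i$.
The variables $q_i$ and $r_i$ do not occur in $\theta$, so $\theta$ becomes $\theta_{j',E}$.
Both $\Now(\bar q)$ and $\Now(\bar r)$ become the second conjunct of $\Conf(\gamma)$.
Both $\Next(\bar q)$ and $\Next(\bar r)$ become a formula that is $\IL$-equivalent to $\Dia\Conf(j',\bar k+E)$.
The two implications together give
\[
  L\vdash\Conf(\gamma)\to\bigl(\theta_{j',E}\leftrightarrow\Dia\Conf(j',\bar k+E)\bigr).
\]
This settles the instruction $\mathrm{inc}$.
For $\mathrm{dec}$, we also use Lemma~\ref{lm:register}(3) and (4): $\Conf(\gamma)$ implies $p_0\rhd p_i$ if $k_0=k_i$, and implies $\neg(p_0\rhd p_i)$ if $k_0<k_i$.
\end{proof}

\begin{lemma}\label{lm:reject}
If $a\in X_\rej$, then $L\vdash\neg\Start_a$.
\end{lemma}
\begin{proof}
Let $\gamma_0,\dots,\gamma_\ell$ be the run on $a$, and put $\phi_t:=\boxdot\Prog\wedge\Conf(\gamma_t)$.
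Lemma~\ref{lm:step} and $\Box\Prog\to\Box{\boxdot}\Prog$ give $L\vdash\phi_t\to\Dia\phi_{t+1}$ for $t<\ell$.
The last state is $\rej$, so $L\vdash\neg\phi_\ell$.
By necessitation and downward induction on $t$, we obtain $L\vdash\neg\phi_0$.
\end{proof}

An accepting run is finite, so it can be described without $\theta$.

\begin{definition}\label{def:run}
Let $a\in X_\acc$, and let $\gamma_0,\dots,\gamma_\ell$ be the run on $a$, where $\gamma_t=(j_t,(k^t_0,k^t_1,k^t_2))$.
Put $\Step_t:=\Conf(\gamma_t)\wedge\Dia\Conf(\gamma_{t+1})$ for $t<\ell$, and $\Step_\ell:=\Conf(\gamma_\ell)$.
We define the $\IL$-formula
\[
  \Run_a:=\Conf(\gamma_0)\wedge\boxdot\bigwedge_{j\in J}\Bigl(c_j\to\bigvee_{t\,:\,j_t=j}\Step_t\Bigr),
\]
where an empty disjunction is $\bot$.
\end{definition}

\begin{lemma}\label{lm:accept}
If $a\in X_\acc$, then $L\vdash\Run_a\to\Start_a$.
\end{lemma}
\begin{proof}
We have $L\vdash\Step_t\to\Ins_{j_t}$ for every $t\le\ell$.
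For $t<\ell$ this follows from Lemma~\ref{lm:step}, and for $t=\ell$ the consequent is $\top$.
So the formula under $\boxdot$ in $\Run_a$ implies $\Prog$ in $L$, and the claim follows by monotonicity of $\boxdot$.
\end{proof}

The two lemmas give a criterion for undecidability.

\begin{theorem}\label{th:criterion}
Let $L$ be a logic containing $\ILQ$ such that $L\nvdash\neg\Run_a$ for all $a\in X_\acc$.
If $A\to B$ has an interpolant in $L$, then $L$ is undecidable.
If in addition $L$ is r.e., then it is $\Sigma_1$-complete.
\end{theorem}
\begin{proof}
Fix an interpolant, and let $Y:=\{a\mid L\vdash\neg\Start_a\}$.
Since $\Prog$ is one fixed formula, the map $a\mapsto\neg\Start_a$ is computable, and it reduces $Y$ to $L$.
By Lemma~\ref{lm:reject}, $Y$ contains $X_\rej$.
By Lemma~\ref{lm:accept} and the hypothesis, $Y$ is disjoint from $X_\acc$.
Hence $Y$ is undecidable.
If $L$ is r.e., then $Y$ and $X_\acc$ are effectively inseparable r.e.\ sets.
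So $Y$ is creative, and therefore $\Sigma_1$-complete~\cite{Rog}.
\end{proof}

\section{Undecidability}\label{sec:undec}

It remains to show that the formulas $\Run_a$ are consistent.
We do this once with Veltman models and once in arithmetic.
In both constructions we fix $a\in X_\acc$ and use the notation of Definition~\ref{def:run}.
We let $K$ be the largest of the numbers $k^t_i$ and put $H:=2K+2$.
Recall that $k^t_i$ increases with $t$.

\subsection{Logics contained in ILM}

\begin{lemma}\label{lm:model}
$\Run_a$ is satisfiable on a finite $\mathsf M$-frame.
\end{lemma}
\begin{proof}
The worlds are the numbers $0,\dots,H$, together with further points $x_t$ and $y_{t,i}$ for $t\le\ell$ and $i\le2$.
Define
\begin{align*}
 R[b]&:=\{0,\dots,b-1\}\quad\text{for }b\le H,\\
 R[y_{t,i}]&:=\{0,\dots,2k^t_i\},\\
 R[x_t]&:=\{0,\dots,H\}\cup\{y_{t',i}\mid t'\ge t,\ i\le2\}\cup\{x_{t'}\mid t'>t\}.
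\end{align*}
This relation is transitive and irreflexive.
For $u,v\in R[x]$, let $u\,S_x\,v$ hold iff $R[v]\subseteq R[u]$.
The result is an $\mathsf M$-frame.
Let $m$ hold exactly at the even numbers, $p_i$ exactly at the points $y_{t,i}$, and $c_j$ exactly at the points $x_t$ with $j_t=j$.

The numbers in any set $R[u]$ form an initial segment.
By induction on $k\le K+1$, it follows that $n_k$ holds exactly at the even numbers from $2k$ to $H$, and that $\Dia n_k$ holds at $u$ iff $2k\in R[u]$.
Let $k=k^t_i$. We verify the four conjuncts of $D(p_i,n_k)$ at $x_t$.
\begin{itemize}
\item The $p_i$-points in $R[x_t]$ are the $y_{t',i}$ with $t'\ge t$.
They satisfy $\Dia n_k$, because $k^{t'}_i\ge k$. Hence $p_i\rhd\Dia n_k$ holds.
\item If $u\in R[x_t]$ satisfies $\Dia n_k$, then $R[y_{t,i}]=\{0,\dots,2k\}\subseteq R[u]$.
So $u\,S_{x_t}\,y_{t,i}$, and $\Dia n_k\rhd p_i$ holds.
\item A point satisfying $n_{k+1}$ is a number $b\ge2k+2$.
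Since $b\,R\,(2k+1)\,R\,2k$, it satisfies $\Dia\Dia n_k$.
\item The point $H\in R[x_t]$ satisfies $n_{k+1}$.
\end{itemize}
Thus $\Conf(\gamma_t)$ holds at $x_t$ for all $t\le\ell$.
Since $x_t\,R\,x_{t+1}$ for $t<\ell$, so does $\Step_t$.
The variable $c_j$ holds only at the points $x_t$ with $j_t=j$, and hence $\Run_a$ holds at $x_0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $L$ be a logic whose $\IL$-fragment lies between $\ILQ$ and $\ILM$.
Then $L\vdash A\to B$, and if this implication has an interpolant in $L$, then $L$ is undecidable.
In particular, none of $\ILM$, $\ILM_0$, $\ILP_0$ and $\IL(\mathsf{All})$ has a decidable conservative extension with Craig interpolation.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lm:valid}.
For $a\in X_\acc$, the $\IL$-formula $\neg\Run_a$ is not in $\ILM$, by Lemma~\ref{lm:model} and soundness.
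So it is not in $L$, and Theorem~\ref{th:criterion} applies.
The four logics lie in the interval by Lemma~\ref{lm:inclusions} and the inclusions $\ILM_0\subseteq\IL(\mathsf{All})\subseteq\ILM$ (see~\cite{JoV}).
\end{proof}

Since $\ILM$ is decidable, $A\to B$ has no interpolant in $\ILM$ itself.
So every logic between $\ILQ$ and $\ILM$, for instance $\ILP_0$, lacks Craig interpolation.

\begin{remark}
The conclusion of Theorem~\ref{th:main} cannot be strengthened to \emph{$L$ is not r.e.}
Extend $\ILM$ with propositional quantifiers, the axioms $\forall p\,\phi\to\phi[\psi/p]$, and the rule that infers $\chi\to\forall p\,\phi$ from $\chi\to\phi$ when $p$ is not free in $\chi$.
This system is r.e., and existential quantification provides uniform interpolants.
It is sound on $\mathsf M$-frames when the quantifiers range over all sets of worlds, so it is conservative over $\ILM$.
\end{remark}

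\subsection{PA and PRA}

In this subsection $T$ is an extension of elementary arithmetic $\EA$ in the language of arithmetic, with a polynomial-time set of axioms.
We write $\Box$ for formalized provability in $T$, and $\Box_n$ for provability from $\EA$ and the axioms of $T$ with codes at most $n$.
We write $\rhd$ for formalized interpretability over $T$, in the smooth form of~\cite{Vis91} that is standard in the absence of $\Sigma_1$-collection.
A \emph{realization} $(\cdot)^*$ maps variables to sentences and respects the connectives under this reading.
The logic $\IL(T)$ consists of the formulas all of whose realizations are provable in $T$.
We use two known facts.
\begin{enumerate}
\item[(F1)] $\ILM_0\subseteq\IL(T)$; see~\cite{Vis91,JoV}.
\item[(F2)] For all sentences $\phi$ and $\psi$, we have $T\vdash\forall n\,\Box(\phi\to\neg\Box_n\neg\psi)\to\phi\rhd\psi$.
This is the direction of the formalized Orey--H\'ajek characterization that needs no reflexivity; see~\cite[Section~2.2]{BJJ} and~\cite[Section~6]{Joo}.
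\end{enumerate}

\begin{definition}
$T$ is \emph{$\Sigma_1$-reflexive} if $T\vdash\forall n\,\Box(\Box_n\sigma\to\sigma)$ for every $\Sigma_1$-sentence $\sigma$.
\end{definition}

The theory $\PA$ is $\Sigma_1$-reflexive, being verifiably essentially reflexive.
So is $\PRA$, which is verifiably axiomatized over $\EA$ by finitely iterated uniform $\Sigma_1$-reflection (see~\cite{Bek,BJJ}).

The next lemma supplies sentences that play the role of the points $y_{t,i}$.
Its fixed point is of a kind familiar from the study of partial conservativity (see~\cite{Lin}).

\begin{lemma}\label{lm:switch}
Let $T$ be $\Sigma_1$-reflexive, $\sigma$ a $\Sigma_1$-sentence and $\pi$ a $\Pi_1$-sentence.
There is a sentence $\xi$ such that $T$ proves
\[
  \xi\to\pi,\qquad\sigma\to\Box\neg\xi,\qquad\neg\sigma\to\pi\rhd\xi .
\]
\end{lemma}
\begin{proof}
Write $\sigma$ as $\exists y\,\sigma_0(y)$ with $\sigma_0$ bounded.
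By diagonalization choose $\phi$ with
\[
  \EA\vdash\phi\leftrightarrow\exists n\,\bigl(\Box_n\neg(\pi\wedge\phi)\wedge\forall y{\le}n\,\neg\sigma_0(y)\bigr),
\]
and put $\xi:=\pi\wedge\phi$. The first claim is immediate.
The sentence $\phi$ is $\Sigma_1$ over $\EA$, so formalized $\Sigma_1$-completeness gives $\EA\vdash\forall n\,(\phi\wedge\Box_n\neg\xi\to\Box_n\neg\pi)$.
Applying $\Sigma_1$-reflexivity to $\neg\pi$, we get
\begin{equation}\label{eq:refl}
  T\vdash\forall n\,\Box(\xi\to\neg\Box_n\neg\xi).
\end{equation}

Reason in $T$, and suppose first that $\sigma_0(n)$ holds for some $n$.
Then $\sigma_0(n)$ is provable, so provably every witness for $\phi$ is less than $n$.
Hence $\Box(\phi\to\Box_n\neg\xi)$, and \eqref{eq:refl} gives $\Box\neg\xi$.

Suppose next that $\neg\sigma$, and let $n$ be arbitrary.
Then $\forall y{\le}n\,\neg\sigma_0(y)$ is provable.
Hence $\Box(\Box_n\neg\xi\to\phi)$, and so $\Box(\pi\wedge\Box_n\neg\xi\to\xi)$.
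With \eqref{eq:refl} this gives $\Box(\pi\to\neg\Box_n\neg\xi)$.
As $n$ was arbitrary, (F2) yields $\pi\rhd\xi$.
\end{proof}

\begin{lemma}\label{lm:realize}
If $T$ is $\Sigma_1$-sound and $\Sigma_1$-reflexive, then $\neg\Run_a\notin\IL(T)$.
\end{lemma}
\begin{proof}
Let $\eta_b:=\Dia^b\top\wedge\Box^{b+1}\bot$.
By reasoning in $\GL$, the sentence $\eta_b$ implies $\Dia^{b'}\top$ for $b'\le b$ and $\Box^{b'}\bot$ for $b'>b$, and $\Dia\eta_b$ is equivalent to $\Dia^{b+1}\top$.
Each $\eta_b$ is consistent with $T$.
Otherwise L\"ob's theorem would give $T\vdash\Box^b\bot$, contradicting $\Sigma_1$-soundness.

Put $h_t:=H+1+\ell-t$.
Let $\xi_{t,i}$ be given by Lemma~\ref{lm:switch} for $\sigma=\Box^{h_t}\bot$ and $\pi=\Dia^{2k^t_i+1}\top$.
Define a realization by
\[
  m^*:=\bigvee_{l\le K+1}\eta_{2l},\qquad
  p_i^*:=\bigvee_{t\le\ell}\xi_{t,i},\qquad
  c_j^*:=\bigvee_{t\,:\,j_t=j}\eta_{h_t}.
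\]
By induction on $k\le K+1$, the theory $T$ proves
\[
  n_k^*\leftrightarrow\bigvee_{k\le l\le K+1}\eta_{2l}
  \qquad\text{and}\qquad
  \Dia n_k^*\leftrightarrow\Dia^{2k+1}\top .
\]
Let $k=k^t_i$. We verify the four conjuncts of $D(p_i,n_k)^*$ in $T+\eta_{h_t}$.
\begin{itemize}
\item For $t'<t$ we have $\Box^{h_{t'}}\bot$, and hence $\Box\neg\xi_{t',i}$.
For $t'\ge t$ we have $k^{t'}_i\ge k$, and hence $\Box(\xi_{t',i}\to\Dia^{2k+1}\top)$.
Therefore $\Box(p_i^*\to\Dia n_k^*)$, which gives $p_i^*\rhd\Dia n_k^*$.
\item We have $\neg\Box^{h_t}\bot$, so $\Dia^{2k+1}\top\rhd\xi_{t,i}$. This gives $\Dia n_k^*\rhd p_i^*$.
\item Provably, $n_{k+1}^*$ implies $\Dia^{2k+2}\top$, which is equivalent to $\Dia\Dia n_k^*$.
\item Since $h_t\ge2k+3$, we have $\Dia^{2k+3}\top$, which is equivalent to $\Dia n_{k+1}^*$.
\end{itemize}
Thus $T\vdash\eta_{h_t}\to\Conf(\gamma_t)^*$.
For $t<\ell$ we also have $T\vdash\eta_{h_t}\to\Dia\eta_{h_{t+1}}$, so $T\vdash\eta_{h_t}\to\Step_t^*$ for all $t\le\ell$.
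By the choice of $c_j^*$, the theory $T$ proves the realization of the formula under $\boxdot$ in $\Run_a$.
It follows that $T\vdash\eta_{h_0}\to\Run_a^*$, and so $T\nvdash\neg\Run_a^*$.
\end{proof}

\begin{theorem}\label{th:arith}
Let $T$ be $\Sigma_1$-sound and $\Sigma_1$-reflexive, and let $L$ be a logic whose $\IL$-fragment lies between $\ILQ$ and $\IL(T)$.
If $A\to B$ has an interpolant in $L$, then $L$ is undecidable.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lm:realize} with Theorem~\ref{th:criterion}.
\end{proof}

This answers the problem from the introduction in its arithmetical form.
Call any function from $n$-tuples of sentences to sentences an \emph{operator}.
Given a countable family $\mathcal O$ of operators, add a connective for each of them and extend realizations accordingly.
Let $\IL(T,\mathcal O)$ be the set of formulas all of whose realizations are provable in $T$.
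Goris's logic is of this form.

\begin{corollary}
Let $T$ be $\Sigma_1$-sound and $\Sigma_1$-reflexive, for example $\PA$ or $\PRA$.
For every $\mathcal O$, the logic $\IL(T,\mathcal O)$ is undecidable or lacks Craig interpolation.
\end{corollary}
\begin{proof}
The set $\IL(T,\mathcal O)$ is closed under modus ponens and necessitation.
It is closed under substitution, because a substitution followed by a realization is a realization.
Its $\IL$-fragment is $\IL(T)$, which contains $\ILQ$ by (F1) and Lemma~\ref{lm:inclusions}.
Now apply Lemma~\ref{lm:valid} and Theorem~\ref{th:arith}.
\end{proof}

\subsection{Deductive interpolation}

One might hope to do better by asking for less.
A logic $L$ has \emph{deductive interpolation} if, whenever $L\vdash\boxdot\phi\to\psi$, there is a formula $\theta$ in the common variables with $L\vdash\boxdot\phi\to\theta$ and $L\vdash\boxdot\theta\to\psi$.
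Call $L$ \emph{extensional} if, for each new connective $\#$,
\[
  L\vdash\bigwedge_i\Box(p_i\leftrightarrow q_i)\to\bigl(\#(\bar p)\leftrightarrow\#(\bar q)\bigr).
\]
The operators for being $\Sigma_1$ and for $\Sigma_1$-interpolability satisfy this condition.
The next lemma parallels a known fact about normal extensions of $\GL$ (see~\cite{GM}).

\begin{lemma}
An extensional logic with deductive interpolation has Craig interpolation.
\end{lemma}
\begin{proof}
Let $L\vdash\phi\to\psi$, and let $z$ be fresh.
Then $L\vdash\boxdot(z\to\phi)\to(z\to\psi)$.
Take a deductive interpolant $\theta$ and put $\eta:=\boxdot\theta$, so that
\[
  L\vdash\boxdot(z\to\phi)\to\eta
  \qquad\text{and}\qquad
  L\vdash\eta\to(z\to\psi).
\]
Form $\iota$ from $\eta$ by replacing $z$ with $\bot$ wherever it lies in the scope of a connective other than $\to$, and with $\top$ elsewhere.
By extensionality, Lemma~\ref{lm:replacement} extends to $L$, with the new connectives counted as modalities.
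Hence $L\vdash z\wedge\Box\neg z\to(\eta\leftrightarrow\iota)$.

Put $\chi:=(\phi\to\iota)\wedge(\iota\to\psi)$.
As $\phi\wedge\Box\neg z$ implies $\boxdot(z\to\phi)$, we obtain $L\vdash z\wedge\Box\neg z\to\chi$.
The variable $z$ does not occur in $\chi$, so substituting $\neg\chi$ for $z$ gives $L\vdash\Box\chi\to\chi$.
By L\"ob's rule $L\vdash\chi$, and thus $\iota$ is an interpolant of $\phi\to\psi$.
\end{proof}

\begin{corollary}
Let $L$ be an extensional logic whose $\IL$-fragment is as in Theorem~\ref{th:main} or Theorem~\ref{th:arith}.
If $L$ has deductive interpolation, then $L$ is undecidable.
\end{corollary}

\section{Uniform interpolation for an extension of ILW}\label{sec:ilw}

The failure of interpolation in $\ILW$ can be repaired.
To show this, we translate $\ILW$ faithfully into the modal $\mu$-calculus with three actions $\actg$, $\acte$ and $\acth$.
Validity in this calculus is decidable~\cite{KP}, and the calculus has uniform interpolation with respect to propositional variables~\cite{DH}.

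\subsection{The translation}

We use the regular programs of dynamic logic, whose modalities are definable in the $\mu$-calculus.
We identify a program with the relation it denotes.
Let
\[
  \alpha:=(\acte;\acth)^*,\qquad
  \rho:=(\actg;\alpha;\acte)^+,\qquad
  \kappa:=\alpha;\acte;\rho^* .
\]
The formula $\wf:=\mu X.[\actg\cup\acte\cup\acth]X$ holds at a node iff no infinite path starts there.

\begin{definition}
The translation $(\cdot)^\dagger$ fixes variables and commutes with the Boolean connectives. For the modalities,
\[
  (\Box\phi)^\dagger:=[\rho]\phi^\dagger,\qquad
  (\phi\rhd\psi)^\dagger:=[\actg;\alpha](\delta_1\wedge\delta_2),
\]
where
\[
  \delta_1:=\langle\acte\rangle\phi^\dagger\to\langle\kappa\rangle\psi^\dagger,\qquad
  \delta_2:=[\acte]\bigl(\langle\acth;\kappa\rangle\psi^\dagger\vee[\rho](\phi^\dagger\to\langle\rho^*\rangle\psi^\dagger)\bigr).
\]
\end{definition}

Informally, $\actg$ leads from a world $x$ to an $S_x$-closed set, and $\acte$ leads from such a set to one of its elements $v$.
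The action $\acth$ leads from $v$ to the $S_x$-closure of $R[v]$.

\begin{lemma}\label{lm:ilw-sound}
If $\ILW\vdash\chi$, then $\wf\to\chi^\dagger$ is valid.
\end{lemma}
\begin{proof}
By unravelling, it suffices to consider a model that is a tree without infinite paths, in which each edge has exactly one label.
We define a Veltman frame on its nodes.
Let $R:=\rho$, which is transitive and conversely wellfounded.

Fix a node $x$.
For $u\in R[x]$ there are unique nodes $u^\circ$ and $u'$ with $u^\circ\in(\actg;\alpha)[x]$, $u'\in\acte[u^\circ]$ and $u\in\rho^*[u']$.
Indeed, $u'$ is the source of the second $\actg$-edge on the path from $x$ to $u$ if there is such an edge, and $u'=u$ otherwise.
Call $u$ \emph{shallow} if $u=u'$ and \emph{deep} otherwise. Define
\[
  S_x[u]:=\begin{cases}
    \kappa[u^\circ]&\text{if $u$ is shallow,}\\
    \rho^*[u]\cup(\acth;\kappa)[u']&\text{if $u$ is deep.}
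  \end{cases}
\]
In both cases $\rho^*[u]\subseteq S_x[u]\subseteq\kappa[u^\circ]\subseteq R[x]$.
So $S_x$ is a reflexive relation on $R[x]$ that contains the restriction of $R$.

For transitivity, note that $\kappa[z]$ is $S_x$-closed for every $z\in(\actg;\alpha)[x]$.
Indeed, if $v\in\kappa[z]$, then $v^\circ\in\alpha[z]$, and so $S_x[v]\subseteq\kappa[v^\circ]\subseteq\kappa[z]$.
Hence $S_x[u]$ is $S_x$-closed for shallow $u$.
For deep $u$, the set $(\acth;\kappa)[u']$ is a union of such sets $\kappa[z]$.
Moreover, each $v\in\rho^*[u]$ is deep with $v'=u'$, so $S_x[v]\subseteq S_x[u]$.
Thus $S_x[u]$ is $S_x$-closed in this case too.

To see that we have a $\mathsf W$-frame, suppose that $u_i\,R\,v_i\,S_x\,u_{i+1}$ in $R[x]$ for all $i\in\mathbb N$.
Each $v_i$ is deep, with $v_i'=u_i'$.
So either $u_{i+1}'$ is a proper descendant of $u_i'$, or $u_{i+1}'=u_i'$ and $u_{i+1}$ is a proper descendant of $u_i$.
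Whether the first case occurs infinitely often or not, we obtain an infinite path, which is impossible.

Finally, an induction on formulas shows that a formula holds at $x$ in the Veltman model iff its translation holds at $x$ in the tree.
In the case of $\phi\rhd\psi$, the formula $[\actg;\alpha]\delta_1$ says that each shallow $\phi$-point has an $S_x$-successor satisfying $\psi$.
The formula $[\actg;\alpha]\delta_2$ says the same of each deep $\phi$-point.
The lemma now follows from the soundness of $\ILW$ for $\mathsf W$-frames.
\end{proof}

\begin{lemma}\label{lm:ilw-complete}
If $\chi$ is an $\IL$-formula and $\wf\to\chi^\dagger$ is valid, then $\ILW\vdash\chi$.
\end{lemma}
\begin{proof}
Suppose that $\ILW\nvdash\chi$.
By Theorem~\ref{th:veltman}, $\chi$ fails at some world of a model on a $\mathsf W$-frame $(W,R,(S_x)_{x\in W})$.
For $x\,R\,v$, let $Z_{x,v}$ be the set of $S_x$-successors of elements of $R[v]$.
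This set is $S_x$-closed, contains $R[v]$, and is included in every $S_x$-closed set that contains $v$.

We build a model with three kinds of nodes: the worlds $v\in W$, the pairs $(x,v)$ with $x\,R\,v$, and the pairs $[x,Z]$ where $Z\subseteq R[x]$ is $S_x$-closed.
We say that the nodes $v$ and $(x,v)$ \emph{lie over} $v$, and we give them the valuation of $v$.
The valuation at the nodes $[x,Z]$ is arbitrary.
The edges are as follows:
\begin{itemize}
\item a $\actg$-edge from each node over $x$ to each node $[x,Z]$;
\item an $\acte$-edge from $[x,Z]$ to $(x,v)$ for each $v\in Z$;
\item an $\acth$-edge from $(x,v)$ to $[x,Z_{x,v}]$.
\end{itemize}
A path with infinitely many $\actg$-edges would give an infinite $R$-chain.
Any other infinite path would eventually pass through nodes $(x,v_0),(x,v_1),\dots$ with $v_{i+1}\in Z_{x,v_i}$, which is impossible in a $\mathsf W$-frame.
So $\wf$ holds at every node.

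From a node over $x$, the program $\actg;\alpha$ reaches exactly the nodes $[x,Z]$.
From the same node, $\rho$ reaches only nodes over elements of $R[x]$, and at least one over each element.
Likewise, from $[x,Z]$ the program $\kappa$ reaches only nodes over elements of $Z$, and at least one over each element.

We show by induction that a formula holds at $x$ iff its translation holds at any given node over $x$.
Only the case of $\phi\rhd\psi$ needs an argument.
At $[x,Z]$, the formula $\delta_1$ says that if $Z$ contains a $\phi$-point, then it contains a $\psi$-point.
This holds for all $S_x$-closed $Z$ iff $\phi\rhd\psi$ holds at $x$.
It remains to see that $\delta_2$ then holds at every $[x,Z]$ as well.
If $\langle\acth;\kappa\rangle\psi^\dagger$ fails at $(x,v)$, then $Z_{x,v}$ contains no $\psi$-point, and hence no $\phi$-point.
Since $R[v]\subseteq Z_{x,v}$, the formula $[\rho]\neg\phi^\dagger$ holds at $(x,v)$, as required.

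So $\wf\to\chi^\dagger$ fails at some node.
\end{proof}

\subsection{The extension}

\begin{theorem}\label{th:ilw}
$\ILW$ has a decidable conservative extension with uniform interpolation.
\end{theorem}
\begin{proof}
For each $\mu$-formula with $n$ free propositional variables, add an $n$-ary connective.
Extend $(\cdot)^\dagger$ to this connective by substituting the translations of its arguments into that $\mu$-formula, avoiding capture.
Let
\[
  L:=\{\phi\mid\wf\to\phi^\dagger\text{ is valid}\}.
\]
This set is closed under modus ponens and substitution.
It is closed under necessitation, because $\wf$ passes from a node to its successors.
By Lemmas~\ref{lm:ilw-sound} and~\ref{lm:ilw-complete}, its $\IL$-fragment is $\ILW$.
It is decidable because the $\mu$-calculus is.

Given $\phi$ and $V\subseteq\Var(\phi)$, take a uniform interpolant of $\phi^\dagger$ for $V$ in the $\mu$-calculus.
It has the form $\iota^\dagger$ for a formula $\iota$ with $\Var(\iota)\subseteq V$, and $L\vdash\phi\to\iota$.
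Suppose that $L\vdash\phi\to\psi$ and $\Var(\phi)\cap\Var(\psi)\subseteq V$.
Then $\phi^\dagger\to(\wf\to\psi^\dagger)$ is valid.
As $\wf$ has no free variables, $\iota^\dagger\to(\wf\to\psi^\dagger)$ is valid too.
Hence $L\vdash\iota\to\psi$.
\end{proof}

\section{Conclusion and Future Work}

No decidable conservative extension restores Craig interpolation to the interpretability logics of $\PA$, of $\PRA$, or of all reasonable theories.
The obstruction is a single implication, and it does not depend on the meaning of the added connectives.
For $\ILW$, such an extension exists and even has uniform interpolation.

Two questions remain open.
The first is whether one can decide if a given theorem $\phi\to\psi$ of $\ILM$ has an interpolant in $\ILM$ itself.
Our reduction does not settle this, since it keeps the implication fixed.
The second is whether finitely many new connectives suffice to repair $\ILW$.

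\end{document}
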